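\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cX}{{\cal X}}

\title{Cliques in generalized Paley graphs of cubic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a large prime and let $d \ge (\log p)^{51}$ divide $p^2+p+1$.
We show that the generalized Paley graph $GP(p^3,d)$ has clique number
exactly $p$, and that its maximum cliques are affine images of the subfield
$\Ff_p$. This is a cubic analogue of the theorems of Blokhuis and Sziklai
on the van Lint--MacWilliams conjecture. All other maximal cliques have
size $O(p(\log p)^{25}/\sqrt d\,)$.
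\end{abstract}

\section{Introduction}
The letter $p$ always stands for a prime, and $\log$ is the natural
logarithm. Implied constants are absolute.

Suppose that all elements of a subfield of $\Ff_q$ are $d$-th powers in
$\Ff_q$. Then any two elements of the subfield differ by a $d$-th power.
Is there a larger set with this property, and are there essentially
different sets of the same size? For a subfield of index 2 the answers are
classical, and start from the fact that the subfield meets the eigenvalue
bound $\sqrt q$. We consider the subfield $\Ff_p$ of $\Ff_{p^3}$, which is
far below that bound.

\medskip
The rest of this section introduces the graphs, recalls earlier work, and
states the result. Section \ref{collinear} contains the proof.
Section \ref{remaining} says which cases are left open.

\subsection{Generalized Paley graphs}
Let $S$ be the subgroup of index $d>1$ in $\Ff_q^*$, and assume $-1 \in S$.
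The {\it generalized Paley graph} $GP(q,d)$ is the Cayley graph on the
additive group of $\Ff_q$ with connection set $S$. For $d=2$ this is the
Paley graph. If $q=r^n$, the subfield $\Ff_r$ is a clique precisely when
$d$ divides $(q-1)/(r-1)$, see Broere, D\"oman \& Ridley \cite{BDR88}.

\subsection{Directions}
Let $q=r^n$ and $(q-1)/(r-1)=dm$. Then $S$ consists of $m$ cosets of
$\Ff_r^*$. Viewing $\Ff_q$ as the affine space $AG(n,r)$, we may regard
these as $m$ directions, and a clique is a set that determines no other
direction. In particular the $mr^{n-1}$ lines with these directions are
cliques. For $n=2$ the graph is the collinearity graph of a Desarguesian
net of degree $m$, as studied by Brouwer, Goryainov, Shalaginov \& Yip
\cite{BGSY}.

\subsection{Maximum cliques}
A clique in $GP(q,d)$ has at most $\sqrt q$ vertices, and this size occurs
if and only if $q=r^2$ and $d \mid (r+1)$ (Yip \cite{Yip22}). In that case
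the maximum cliques are the lines. For $d=2$ this was conjectured by
van Lint \& MacWilliams \cite{vLM78} and proved by Blokhuis
\cite{Blokhuis84}; for general $d$ it is due to Sziklai \cite{Sziklai99}.

Much less is known for $n=3$. Let $d$ divide $p^2+p+1$. Yip \cite{Yip23}
showed that $\Ff_p$ is a maximal clique of $GP(p^3,d)$. In \cite{YipExact}
he obtained an upper bound of about $p^{3/2}/\sqrt d+p$ for the clique
number, and showed that the clique number equals $p$ when $d>p$.
We replace the condition $d>p$ by a polylogarithmic one, and determine the
maximum cliques. The result holds for complete bipartite subgraphs as well.

\begin{Theorem}\label{main}
Let $p$ be a sufficiently large prime, let $p^2+p+1=dm$ with
$d \ge (\log p)^{51}$, and let $S$ be the subgroup of index $d$ in
$\Ff_{p^3}^*$. Let $A,B \subseteq \Ff_{p^3}$ satisfy
$$
A-B \subseteq S \cup \{0\} \quad\mbox{and}\quad
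|A|,|B| \ge \sqrt m\,(\log p)^{25}.
$$
Then $A \cup B$ is contained in a line of $AG(3,p)$.
\end{Theorem}

The bound on $d$ gives $\sqrt m\,(\log p)^{25}<p$. Taking $A=B$ we find

\begin{Corollary}\label{cliques}
For $p,d,m$ as above, $GP(p^3,d)$ has clique number $p$. Its maximum
cliques are the $mp^2$ lines $a\Ff_p+b$ with $a \in S$, so that $\Ff_p$ is
the only one containing $0$ and $1$. Every other maximal clique has fewer
than $\sqrt m\,(\log p)^{25}$ vertices. \qed
\end{Corollary}

\subsection{Second largest maximal cliques}
In the plane, large cliques that are not lines are obtained by taking a
point together with its neighbors on a line, see Baker et
al.~\cite{Baker96} and \cite{BGSY}. Martin \& Yip \cite{MartinYip25} treat
such cliques in generalized Paley graphs. In our graphs a line $L$ that is
a clique has $p(p-1)(m-1)$ edges to the $p^3-p$ other points, so some
point has at least $(m-1)/(p+1)$ neighbors on $L$. For $m>p+2$ this gives
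a noncollinear clique. Thus, in that range, the second largest size of a
maximal clique lies between about $p/d$ and about
$p(\log p)^{25}/\sqrt d$.

\subsection{The polynomial method}
For prime fields, Hanson \& Petridis \cite{HP21} used Stepanov's method to
bound cliques by about $|S|^{1/2}$. Recently Cochrane \cite{Cochrane26}
improved this to $O(|S|^{2/5})$. He works with functions on $B \times B$
instead of $B$, uses a first order differential equation to bound the
dimension of a space of such functions, and excludes linear relations by
expanding at poles.

We use all three ideas. Proposition \ref{upper} is his recurrence in more
variables, and the expansion in the proof of Proposition \ref{doubling} is
modeled on \cite[\S4]{Cochrane26}. To these we add an induction that allows
about $\log p$ factors instead of two, the use of the three conjugates of
a field element as separate coordinates, and a descent through algebraic
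curves. The last of these is needed because lines are cliques: the
argument has to end in a structure, and not in a contradiction.

\section{Large cliques are collinear}\label{collinear}
In this section $K$ is an algebraically closed field of characteristic
$p$, and $x,y,z$ are the coordinate functions on $K^3$. We fix positive
integers $k,h$, where $k$ exceeds a suitable absolute constant, and
$$
h \le 2^k, \qquad k^4h<p .
$$
A triple $(\alpha,\beta,\gamma)$ of positive integers is called
{\it steep} when
$$
\alpha+\beta=\gamma, \qquad k^3\alpha \le \gamma, \qquad
h/2 \le \gamma \le h .
$$

A {\it curve} $\cX$ is smooth, projective and irreducible over $K$, unless
it is called affine. For a divisor $E$ we write $L(E)$ for its
Riemann--Roch space. A nonconstant rational function $u$ has polar divisor
$(u)_\infty$, of degree $\deg u$. Besides the Riemann--Roch theorem we
need Riemann's inequality: if $K(\cX)=K(u,v)$ with $u,v$ nonconstant, then
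the genus is at most $(\deg u-1)(\deg v-1)$. See \cite{Stichtenoth}.

\subsubsection*{Two binomial equations}

Theorem \ref{main} will follow from a statement about point sets in $K^3$.

\begin{Theorem}\label{space}
Let $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ be steep. Let
$A,B \subseteq K^3$ be finite sets of size at least $k^{21}h$, such that
each of $x,y,z$ is injective on $A$ and on $B$. Suppose that all points of
$A-B$ satisfy
\begin{equation}\label{binomials}
z^{\gamma}=x^{\alpha}y^{\beta} \quad\mbox{and}\quad
x^{\gamma'}=z^{\alpha'}y^{\beta'} .
\end{equation}
Then $A \cup B$ is contained in a line.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Put $k=\lceil \log_2p \rceil$ and $h=\lceil 7k^3\sqrt m\,\rceil$. For large
$p$ we have $k^{21}h \le \sqrt m\,(\log p)^{25}<p$, so that $k,h$ are as
required.

Let $\Lambda$ be the lattice of integer triples $(a,b,c)$ with $a+b+c=0$
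such that $w^{a+bp+cp^2}=1$ for all $w \in S$. It is invariant under cyclic
shifts, since $w^{p^3}=w$. As $|S|=m(p-1)$ and $a+bp+cp^2=(p-1)(cp-a)$, the
condition is that $a \equiv cp$ (mod $m$). By the pigeonhole principle
$\Lambda$ has a nonzero vector with $|a|,|c| \le \sqrt m$, and hence with
all entries at most $2\sqrt m$ in absolute value. This vector and its
shift span the real plane $a+b+c=0$. Rounding coefficients, we see that
each point of that plane is within $2\sqrt m$ of $\Lambda$ in the maximum
norm.

Apply this to $\sqrt m\,(3,\,6k^3-3,\,-6k^3)$. We find
$(\alpha,\beta,-\gamma) \in \Lambda$ with
$\sqrt m \le \alpha \le 5\sqrt m$ and
$5k^3\sqrt m \le \gamma \le 7k^3\sqrt m$, so that $(\alpha,\beta,\gamma)$
is steep. In the same way we find
$(-\gamma',\beta',\alpha') \in \Lambda$ with $(\alpha',\beta',\gamma')$
steep.

The additive map $w \mapsto (w,w^p,w^{p^2})$ sends $S \cup \{0\}$ to
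solutions of (\ref{binomials}). By Theorem \ref{space} the image of
$A \cup B$ is collinear. Hence for distinct $u,v,w \in A \cup B$ the ratio
$(u-w)/(v-w)$ equals its $p$-th power, and lies in $\Ff_p$. \qed

From now on the hypotheses of Theorem \ref{space} are in force. They are
symmetric in $x$ and $z$, so that every statement below has a counterpart
with $x,z$ interchanged and primed exponents.

\subsubsection*{Functions on a grid}

Let $1 \le j \le k$, let $B_1,\ldots,B_j$ be disjoint subsets of $B$, and
put $\Omega=B_1 \times \cdots \times B_j$. We identify the algebra
$K^\Omega$ of functions on $\Omega$ with
$K^{B_1} \otimes \cdots \otimes K^{B_j}$. The product of two subspaces is
the span of the products of their elements.

Let $T$ be an indeterminate. The coefficients of the polynomial
$\prod_{i=1}^j(T-z(b_i))^\gamma$ are functions of
$(b_1,\ldots,b_j) \in \Omega$. Let $W(z,\gamma)$ be their span, and define
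$W(x,\alpha)$ likewise. Let $P_e$ be the space of polynomials in $y$ of
degree at most $e$.

\begin{Proposition}\label{inclusion}
One has $W(z,\gamma) \subseteq W(x,\alpha)\,P_\beta^{\otimes j}$.
\end{Proposition}
\Proof
Since $z$ takes more than $j\gamma$ values on $A$, the space $W(z,\gamma)$
is spanned by the functions $\prod_i(z(a)-z(b_i))^\gamma$ with $a \in A$.
By (\ref{binomials}) such a function is the product of
$\prod_i(x(a)-x(b_i))^\alpha$ and $\prod_i(y(a)-y(b_i))^\beta$. \qed

We shall multiply both sides by a space that is hardly enlarged by
$P_\beta^{\otimes j}$, and compare dimensions. Since $\gamma$ is much
larger than $\alpha$, this will force $B$ to be special.

\subsubsection*{An upper bound for the dimension}

Clearly $\dim W(x,\alpha) \le k\alpha+1$. On a curve one can say more.

\begin{Proposition}\label{upper}
Suppose that the $B_i$ are identified with subsets of a curve $\cX$, in
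such a way that $x$ is the restriction of a nonconstant rational function.
Let $E$ be an effective divisor with support disjoint from the $B_i$, and
put $\eta=\dim L(E)$. Then
$$
\dim W(x,\alpha)\,L(E)^{\otimes j} \le
\eta^{j-1}(\eta+k^2\alpha\deg x).
$$
\end{Proposition}
\Proof
We compute in $K(\cX)^{\otimes j}$; restriction to $\Omega$ can only lower
the dimension. Let $x_i$ be $x$ in the $i$-th factor, and write
$f=\prod_i(T-x_i)=\sum f_lT^l$ and $w=f^\alpha=\sum w_rT^r$. From
$fw'=\alpha f'w$ we get
$$
rf_0w_r=\sum_{l \ge 1}(\alpha l+l-r)f_lw_{r-l}.
$$
Put $H=L(E)$ and $H_0=L(E-(x)_\infty)$. Both $H_0$ and $xH_0$ are subspaces
of $H$ of codimension at most $\deg x$. The $f_l$ are multilinear in the
$x_i$, and $f_0=\pm x_1\cdots x_j$. So for $1 \le r \le j\alpha<p$ we have
$w_r(xH_0)^{\otimes j} \subseteq \sum_{i<r}w_iH^{\otimes j}$. Adding
$w_rH^{\otimes j}$ to this sum therefore raises the dimension by at most
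$j\eta^{j-1}\deg x$. \qed

\subsubsection*{A lower bound for the dimension}

For $\omega=(b_1,\ldots,b_j) \in \Omega$ put
$f_\omega=\prod_i(T-z(b_i))$. For $0 \le r<p$ define
$R_r \in K(T)^\Omega$ by
$$
R_r(\omega)=\frac1{r!}\,f_\omega^{-\gamma}\,
\frac{d^r}{dT^r}f_\omega^\gamma .
$$
If $r \le N$, then $f_\omega^NR_r(\omega)$ is a polynomial of degree at
most $kN$.

For a subspace $M$ of $K^\Omega$ write $M[T]=M \otimes K[T]$ and
$M(T)=M \otimes K(T)$, and let
$$
V_N(M)=\sum_{r<N}R_r\,M(T),
$$
a vector space over $K(T)$. Call $M$ {\it $N$-free} when
$\dim V_N(M)=N\dim M$. Coordinatewise multiplication by the
$f_\omega^\gamma$ maps $V_N(M)$ injectively into
$(W(z,\gamma)M) \otimes K(T)$, and therefore
\begin{equation}\label{WV}
\dim_K W(z,\gamma)M \ge \dim_{K(T)}V_N(M).
\end{equation}

\begin{Proposition}\label{extract}
Let $2N<p$. If $\dim V_{2N}(M) \ge (1-\theta)\,2N\dim M$, then $M$ has an
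$N$-free subspace of dimension at least $(1-2\theta)\dim M$.
\end{Proposition}
\Proof
Let $I_r=\{c \in M(T) \mid cR_r \in V_r(M)\}$. The hypothesis says that
$\sum_{r<2N}\dim I_r \le 2\theta N\dim M$. The operator
$\nabla=\frac d{dT}+R_1$ satisfies
$$
\nabla(cR_r)=c'R_r+(r+1)cR_{r+1}
$$
for $r+1<p$. Hence $\nabla V_r(M) \subseteq V_{r+1}(M)$ and
$I_r \subseteq I_{r+1}$. It follows that $\dim I_N \le 2\theta\dim M$.
From a basis of $M$ select a maximal subset that is independent over
$K(T)$ modulo $I_N$. Its span is $N$-free, because the last nonzero
coefficient in a relation $\sum_{r<N}c_rR_r=0$ lies in $I_N$. \qed

Let $B' \subseteq B$. A subspace $H$ of $K^{B'}$ is called {\it $N$-rigid}
when there is no nonzero $G \in H[T]$ of degree less than $k^2N$ such that
$(T-z(b))^N$ divides $G(b)$ for all $b \in B'$. The main step is that one
further rigid factor doubles the order of freeness.

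\begin{Proposition}\label{doubling}
Let $j<k$ and $8N \le \gamma$. Let $B' \subseteq B$ be disjoint from
$B_1,\ldots,B_j$. Let $M \subseteq K^\Omega$ be $2N$-free, and let
$H \subseteq K^{B'}$ be $N$-rigid with $\dim H \ge N$. Then
$M \otimes H \subseteq K^{\Omega \times B'}$ has a $4N$-free subspace of
dimension at least $(1-24/k)\dim M\dim H$.
\end{Proposition}
\Proof
Put $\nu=\dim M$, $\eta=\dim H$ and $D=k^2N$. Write $\tilde R_r$ for the
functions $R_r$ belonging to $\Omega \times B'$. For $J<8N$ let $Z_J$ be
the $K$-space of relations
$$
\sum_{r \le J}c_r\tilde R_r=0, \qquad
c_r \in (M \otimes H)[T], \quad \deg c_r<D,
$$
and put $Z_{-1}=0$. We show that
\begin{equation}\label{step}
\dim Z_J-\dim Z_{J-1} \le 4kN^2\nu .
\end{equation}

Fix $b \in B'$ and put $U=T-z(b)$. By Leibniz' rule
$\tilde R_r(\omega,b)=\sum_i\binom\gamma{r-i}U^{i-r}R_i(\omega)$, where
binomial coefficients with negative lower index are zero. So a relation,
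restricted to $\Omega \times \{b\}$ and multiplied by $U^J$, reads
\begin{equation}\label{polar}
\sum_{i \le J}U^iQ_iR_i=0, \quad\mbox{where}\quad
Q_i=\sum_{s=0}^J\binom\gamma{J-s-i}U^sc_{J-s}(b) \in M[T].
\end{equation}
If $J<2N$, freeness of $M$ gives $c_J(b)=Q_J=0$ for all $b$, and
$Z_J=Z_{J-1}$. So let $J \ge 2N$.

\smallskip
Consider the matrix with rows indexed by $\Omega$ and columns $R_iu$, where
$i<2N$ and $u$ runs through a basis of $M$. Since $M$ is $2N$-free, it has
a nonsingular submatrix $\Delta$ of order $2N\nu$, which we choose
independently of $b$. No $f_\omega$ vanishes at $z(b)$, so all $R_i$ are
regular there. Let $t_b$ be the order of vanishing of $\det\Delta$ at
$z(b)$. Multiplying each row $\omega$ by $f_\omega^{2N}$ turns
$\det\Delta$ into a nonzero polynomial of degree at most $4kN^2\nu$.
Hence $\sum_bt_b \le 4kN^2\nu$.

By the Smith normal form, the kernel of $\Delta$ modulo $U^{2N}$ has
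dimension at most $t_b$ over $K$. By (\ref{polar}) it contains the vector
$(U^iQ_i)_{i<2N}$, which depends linearly on the relation. Thus $Z_J$ has a
subspace $Z'$ of codimension at most $4kN^2\nu$ on which this vector
vanishes modulo $U^{2N}$ for every $b$. For a relation in $Z'$ we have
$U^N \mid Q_i$ when $i<N$, that is,
$$
\sum_{s<N}\binom\gamma{J-s-i}U^sc_{J-s}(b) \equiv 0 \pmod{U^N}
\qquad (0 \le i<N).
$$
The matrix of these binomial coefficients is invertible over $K$.

\smallskip
{\footnotesize
Put $\ell=J-N+1$, so that $1 \le \ell \le \gamma$. After reversal of the
columns the $(i,t)$ entry is $\binom\gamma{\ell-i+t}$. By the dual
Jacobi--Trudi identity and the hook-content formula
\cite[\S I.3]{Macdonald}, the determinant is then
$\prod_{i=1}^\ell\prod_{t=1}^N\frac{\gamma-i+t}{i+t-1}$. All numerators
and denominators are positive integers less than $\gamma+N<p$.
\par}

\smallskip
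It follows that $U^N$ divides $c_J(b)$ for all $b \in B'$. Rigidity of $H$,
applied to the coordinates of $c_J$ with respect to a basis of $M$, gives
$c_J=0$. So $Z' \subseteq Z_{J-1}$, and (\ref{step}) is proved.

\smallskip
Now consider the $K$-linear map
$(c_r)_{r<8N} \mapsto \sum c_r\tilde R_r$, with $\deg c_r<D$ as before.
By (\ref{step}) its image has dimension at least $8N\nu(D\eta-4kN^2)$.
Let $\rho=\dim V_{8N}(M \otimes H)$. An element of the image is determined
by $\rho$ suitably chosen coordinates, and each coordinate is a polynomial
of degree less than $D+8kN$ over a fixed denominator. Using $\eta \ge N$
we obtain
$$
\rho \ge \frac{8N\nu(D\eta-4kN^2)}{D+8kN} \ge
\frac{k-4}{k+8}\,8N\nu\eta \ge \Bigl(1-\frac{12}k\Bigr)8N\nu\eta .
$$
Apply Proposition \ref{extract}. \qed

\begin{Proposition}\label{lower}
Let $B_1,\ldots,B_k \subseteq B$ be disjoint, let $H_i \subseteq K^{B_i}$
be subspaces, and let $1 \le N_0 \le \gamma/2$ be an integer. Suppose that\\
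(i) $\sum_{r<2N_0}z^rH_1$ has dimension $2N_0\dim H_1$, and\\
(ii) $H_2,\ldots,H_k$ have dimension $\eta \ge \gamma$, and are $N$-rigid
for $N_0 \le N \le \gamma$.\\
Then for some $j \le k$ one has
$$
\dim W(z,\gamma)(H_1 \otimes \cdots \otimes H_j) \ge
c\,\gamma\,\eta^{j-1}\dim H_1 ,
$$
where $c>0$ is an absolute constant.
\end{Proposition}
\Proof
For $\Omega=B_1$ we have $R_r=\binom\gamma r(T-z)^{-r}$, and
$\binom\gamma r \ne 0$ in $K$ for $r \le \gamma$. Multiplication by
$(T-z)^{2N_0-1}$ maps $V_{2N_0}(H_1)$ onto $\sum_{r<2N_0}z^rH_1(T)$, so
that $H_1$ is $2N_0$-free. Let $j$ be the least positive integer for which
$N=2^{j-1}N_0$ exceeds $\gamma/8$. Then $j \le k$, since
$\gamma \le 2^k$. Using Proposition \ref{doubling} $j-1$ times, we find in
$H_1 \otimes \cdots \otimes H_j$ a $2N$-free subspace of dimension at
least $(1-24/k)^k\eta^{j-1}\dim H_1$. Now use (\ref{WV}). \qed

\subsubsection*{Spaces that are not rigid}

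Suppose that $B' \subseteq B$ is identified with a subset of a curve $\cX$.
We do not assume that $z$ is given by a rational function on $\cX$. An
irreducible closed subset $\Gamma$ of dimension 1 in $\cX \times \Pp^1$,
other than a fiber $\{P\} \times \Pp^1$ or $\cX \times \{\infty\}$, is
defined by a polynomial $G_\Gamma$ in $T$, irreducible over $K(\cX)$, whose
coefficients are sections of a line bundle on $\cX$ and have no common
zero. We say that $\Gamma$ has {\it type} $(D,e)$ when $G_\Gamma$ has
degree $D \ge 1$ and the line bundle has degree $e$. Let $n(\Gamma)$ be the
number of $b \in B'$ with $(b,z(b)) \in \Gamma$. The following is a simple
estimate in the spirit of Dyson's lemma \cite{Dyson47}.

\begin{Proposition}\label{tangent}
Let $E$ be an effective divisor of degree $e \ge 1$ with support disjoint
from $B'$, and let $|B'| \ge 6k^2e$, so that $L(E)$ embeds in $K^{B'}$.
Let $N \le \gamma$. If $L(E)$ is not $N$-rigid, then there are $\Gamma_i$
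of types $(D_i,e_i)$, not necessarily distinct, such that
$$
\sum D_i<k^2N, \qquad \sum e_i \le e, \qquad
\sum n(\Gamma_i) \ge \tfrac12N|B'| .
$$
\end{Proposition}
\Proof
Let $G \ne 0$ violate rigidity, and view its coefficients as sections of
the line bundle of $E$. Its divisor on $\cX \times \Pp^1$ consists of at
most $e$ fibers $\{P\} \times \Pp^1$ and of components $\Gamma_i$, listed
with multiplicity, that satisfy the first two inequalities. Let $\mu_i(b)$
be the multiplicity of $z(b)$ as a root of $G_{\Gamma_i}(b)$. For all but
at most $e$ points $b \in B'$ we have $\sum_i\mu_i(b) \ge N$.

Since $D_i<p$, the resultant of $G_{\Gamma_i}$ and its derivative with
respect to $T$ is nonzero. It is a section of a line bundle of degree
$(2D_i-1)e_i$. At $b$ the Sylvester matrix has corank at least
$\mu_i(b)-1$, and the resultant vanishes at least to that order. Hence
$\sum_b\mu_i(b) \le n(\Gamma_i)+2D_ie_i$. Summing over $i$ gives
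$(|B'|-e)N \le \sum n(\Gamma_i)+2k^2Ne$, and the third inequality follows.
\qed

\subsubsection*{A curve through many points}

\begin{Proposition}\label{plane}
Let $B^* \subseteq B$ have size $n \ge 7k^4h$. There is an irreducible
polynomial $G(y,z)$ with $1 \le \deg_zG \le 2k^2$ and $\deg_yG \le kh$ that
vanishes on at least $n/(3k^3)$ points of $B^*$.
\end{Proposition}
\Proof
Use $y$ to identify $B^*$ with a subset of $\cX=\Pp^1$. Put $e=kh$ and
$E=e\cdot\infty$, so that $L(E)=P_e$ has dimension $\eta=e+1$. Choose
disjoint $B_1,\ldots,B_k \subseteq B^*$, each of size
$n'=\lfloor n/k \rfloor \ge 6k^2e$.

Suppose that $P_e$ is $N$-rigid on every $B_i$ for all
$1 \le N \le \gamma$. Then Proposition \ref{lower} applies with $N_0=1$ and
all $H_i=P_e$; condition (i) is a consequence of 1-rigidity. Together with
Proposition \ref{inclusion} it gives
$$
c\,\gamma\,\eta^j \le \dim W(x,\alpha)P_{e+\beta}^{\otimes j} \le
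(k\alpha+1)(\eta+\beta)^j \le 3(k\alpha+1)\eta^j ,
$$
since $\beta \le \eta/k$. For large $k$ this contradicts
$\gamma \ge k^3\alpha$.

So Proposition \ref{tangent} applies to some $B_i$, and one of the
$\Gamma$ it provides, of type $(D,e')$ say, has
$n(\Gamma) \ge Dn'/(2k^2)$. As $n(\Gamma) \le n'$ we have $D \le 2k^2$.
Take $G=G_\Gamma$. \qed

Apply this to $B$, and then, with $x$ and $z$ interchanged, to the subset
found. We obtain irreducible polynomials $G_1(y,z)$ and $G_2(y,x)$ that both
vanish on at least $k^{15}h/9$ points of $B$. For each value of $y$ they
have at most $4k^4$ common zeros. So their zero set in $K^3$ is a union of
at most $4k^4$ irreducible affine curves. One of these, say $\cX_0$,
contains a set $B_0 \subseteq B$ with
\begin{equation}\label{size}
|B_0| \ge k^{11}h/36 .
\end{equation}
Let $\cX$ be the smooth projective model of $\cX_0$, and lift the points of
$B_0$ to $\cX$. Now $x,y,z$ are nonconstant rational functions that
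generate $K(\cX)$ and are regular on $B_0$. The degrees of $G_1$ and $G_2$
show that
\begin{equation}\label{degrees}
\deg y \le 4k^4, \qquad \deg x \le 2k^3h, \qquad \deg z \le 2k^3h .
\end{equation}
These numbers are less than $p$, so all three functions are separable. In
particular $K(\cX)=K(y,x+\lambda z)$ for general $\lambda \in K$, and by
Riemann's inequality $\cX$ has genus $g \le 16k^7h$.

\subsubsection*{The curve is a line}

The bounds (\ref{degrees}) are too weak to extend (\ref{binomials}) from
$B_0$ to $\cX$. We improve them by comparing dimensions once more, this
time on $\cX$.

\begin{Proposition}\label{descent}
One has $\deg x=O(k^7)$ and $\deg z=O(k^7)$.
\end{Proposition}
\Proof
Put $s=\deg z$. By symmetry it suffices to show that
\begin{equation}\label{half}
s \le \tfrac12\deg x+O(k^7).
\end{equation}
Let $e=40k^7h$ and $E=eP$, where $P$ is a pole of $y$. Then $H=L(E)$ has
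dimension $\eta=e+1-g \ge 24k^7h$. By (\ref{size}) we can choose disjoint
$B_1,\ldots,B_k \subseteq B_0$, each of size $n'=6k^2e$. Put
$N_0=\lceil 4e/s \rceil \le 5e/s$. If $2N_0>\gamma$, then
$s<10e/\gamma \le 800k^7$ and (\ref{half}) holds. So let
$2N_0 \le \gamma$. We verify the conditions of Proposition \ref{lower}.

\smallskip
(i) Choose $z_0 \in K$ such that the fiber $z=z_0$ consists of $s$ distinct
points, all different from $P$. Since $e-s>2g-2$, evaluation at these
points maps $H$ onto $K^s$. Let $H_1 \subseteq H$ be a subspace that maps
isomorphically. A basis of $H_1$ is independent over $K[z]$, as one sees by
dividing a relation by the largest possible power of $z-z_0$ and
evaluating. So $\sum_{r<2N_0}z^rH_1$ has dimension $2N_0s$. Its elements
have at most $e+2N_0s \le 11e<n'$ poles, so that restriction to $B_1$ is
injective on it.

\smallskip
(ii) Let $H_i$ be the restriction of $H$ to $B_i$ for $i \ge 2$. Suppose
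that one of these is not $N$-rigid, where $N_0 \le N \le \gamma$, and
consider the $\Gamma_l$, of types $(D_l,e_l)$, given by Proposition
\ref{tangent}. The graph of $z$ has type $(1,s)$, and so occurs at most
$e/s \le N/4$ times among them. For any other $\Gamma_l$, substituting $z$
for $T$ in $G_{\Gamma_l}$ gives a nonzero section of a line bundle of
degree $e_l+D_ls$, so that $n(\Gamma_l) \le e_l+D_ls$. Since
$k^2s \le e$, we get
$$
\sum n(\Gamma_l) \le \tfrac14Nn'+e+k^2Ns \le \tfrac14Nn'+2Ne<\tfrac12Nn',
$$
a contradiction.

\smallskip
Let $H'=L(E+\beta(y)_\infty)$. Then $P_\beta H \subseteq H'$ and
$\dim H' \le \eta+4k^4h \le (1+1/k)\eta$. By Propositions \ref{lower},
\ref{inclusion} and \ref{upper} there is a $j \le k$ with
$$
c\,\gamma\,s\,\eta^{j-1} \le \dim W(x,\alpha)(H')^{\otimes j} \le
3\eta^{j-1}(\eta+k^2\alpha\deg x).
$$
Here $\eta/\gamma=O(k^7)$ and $k^2\alpha/\gamma \le 1/k$, so that
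(\ref{half}) follows for large $k$. \qed

\noindent{\bf Proof of Theorem \ref{space}.}\quad
Let $a \in A$, and consider the nonzero functions $u=x(a)-x$, $v=y(a)-y$,
$w=z(a)-z$ on $\cX$. Both $w^\gamma-u^\alpha v^\beta$ and
$u^{\gamma'}-w^{\alpha'}v^{\beta'}$ vanish on $B_0$. By (\ref{degrees}) and
Proposition \ref{descent} they have $O(k^7h)$ poles, and by (\ref{size})
they are zero. Thus
$$
(w/v)^\gamma=(u/v)^\alpha \quad\mbox{and}\quad
(u/v)^{\gamma'}=(w/v)^{\alpha'} .
$$
Since $\gamma\gamma' \ne \alpha\alpha'$, both $u/v$ and $w/v$ are roots of
unity, and in particular constant. This means that $\cX_0$ is a line
through $a$.

As $a$ was arbitrary, $A$ is contained in the line $\cX_0$. The equations
(\ref{binomials}) are homogeneous, so we may interchange $A$ and $B$, and
$B$ is contained in a line as well. Both lines contain $B_0$, and so they
coincide. \qed

\section{The remaining cases}\label{remaining}
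\subsection{Small index}
One expects $GP(p^3,d)$ to have clique number $p$ for every divisor $d>1$
of $p^2+p+1$, at least for large $p$. We have not proved this for
$d<(\log p)^{51}$, and in particular not for $d=3$. No attempt was made to
optimize the exponent 51. Our argument cannot reach bounded $d$: the number
$j$ of factors grows with $p$, and Proposition \ref{inclusion} needs more
than $j\gamma$ points, where $\gamma$ is at least of order $p/\sqrt d$.

\subsection{Other fields, and Peisert graphs}
We do not treat $GP(r^3,d)$ for a proper prime power $r$. There the
exponents in (\ref{binomials}) can exceed the characteristic, and then the
binomial determinant in Proposition \ref{doubling} may vanish.

The clique number of the Peisert graph of order $s^4$, asked for in
\cite{BGSY}, is also outside the scope of this method. Adjacency in a
Peisert graph is an equation with three terms, and Proposition
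\ref{inclusion} depends on there being only two.

\end{document}
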